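\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\T{\mathbb T}
\newcommand\one{\mathbf 1}
\renewcommand\Re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\begin{center}
OPTIMALITY OF EQUISPACED CHARGES\\
FOR NEWTONIAN AND FRACTIONAL KERNELS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that, among all systems of $n$ nonnegative charges on a circle with a given total charge, equal charges at the vertices of a regular polygon minimize every convex integral mean of the potential. The kernel may be any mixture of Poisson kernels, which covers the Newtonian potential in three-dimensional space. For the symmetric kernels of fractional integration the charges may have either sign. This solves the Kolmogorov--Nikol'skii problem on the best quadrature formula for the periodic Sobolev classes $\|(-\Delta)^{r/2}f\|_p\le1$: the rectangle rule is optimal for every $n$, every $1\le p\le\infty$ and every real $r>1/p$.
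\end{abstract}

\section{Introduction}

Chui \cite{Chui} asked how $n$ unit charges should be placed on the unit circle $\T$ to make the mean strength of their planar field in the disk $\D$ as small as possible. Bezrukov \cite{Bez} showed that the regular polygon is optimal, and that it minimizes convex means of the field strength on each concentric circle separately. His proof depends on the planar field being a rational function. We ask whether the regular polygon remains optimal for potentials with no such structure, for example Newton's. For the kernels of fractional integration this is the classical problem of the best quadrature formula.

Let $m$ be normalized arc length on $\T$, and let $P_\rho(z)=(1-\rho^2)/|1-\rho z|^2$ be the Poisson kernel. We write functions on $\T$ in terms of either $z$ or $\theta$, where $z=e^{i\theta}$. A \emph{Poisson mixture} is a function
\begin{equation}\label{mix}
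g=c_0+\int_0^1(P_\rho-1)\,d\sigma(\rho),
\end{equation}
where $c_0\in\R$ and $\sigma\neq0$ is a positive measure on $(0,1)$ with $\int\rho\,d\sigma<\infty$. Since $\|P_\rho-1\|_1\le4\rho$, such a function is integrable. Its Fourier coefficients $\int\rho^kd\sigma$, $k\ge1$, form a completely monotone sequence. The main example is
\[
g_r(\theta)=2\sum_{k\ge1}\frac{\cos k\theta}{k^r},\qquad r>0,
\]
for which $c_0=0$ and $d\sigma=\Gamma(r)^{-1}(\log\frac1\rho)^{r-1}\frac{d\rho}\rho$. We compare the potentials
\[
U(z)=\sum_{k=1}^nq_k\,g(z\overline{a_k})\qquad\text{and}\qquad U_n(z)=\frac1n\sum_{k=1}^ng(ze^{-2\pi ik/n}),
\]
where $a_k\in\T$, $q_k\in\R$ and $q_1+\dots+q_n=1$.

\textbf{Known results.} Before \cite{Bez}, Newman \cite{New} had found a lower bound in Chui's problem, and Abakumov, Borichev and Fedorovskiy \cite{ABF} had solved its weighted $L^2$ version. Bounds for unequal charges and for charges on spheres are given in \cite{DTV,DVV}.

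For general kernels, two particular functionals have been studied. Pair energies, which include $\int U^2dm$, are covered by the universal optimality theorem of Cohn and Kumar \cite{CK}. The minimum of the potential of equal charges was treated by Ambrus, Ball and Erd\'elyi \cite{ABE} for the inverse square kernel, and by Hardin, Kendall and Saff \cite{HKS} for convex kernels. For the logarithmic kernel and equal charges, increasing convex means of $\log\prod|z-a_k|$ are controlled by Arestov's inequality \cite{Are}; see also \cite{LZ,Zha}.

The Kolmogorov--Nikol'skii problem \cite{Nik} asks for the nodes and weights that minimize the worst error of a quadrature formula on a given class. Motornyi \cite{Mot}, Ligun \cite{Lig} and Zhensykbaev \cite{Zhe} proved that the rectangle rule is optimal on the periodic classes $\|f^{(r)}\|_p\le1$ with integer $r$. Babenko \cite{Bab} extended this to rearrangement invariant sets of derivatives. These proofs rely on the variation diminishing property of the kernel, which is not available for fractional orders. Translation invariance of the class is not enough, as Oskolkov \cite{Osk} showed. To our knowledge, the problem for fractional smoothness was open apart from the Hilbert space case.

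Our main result treats all convex functionals at once.

\begin{theorem}\label{main}
Let $n\ge1$, let $a_1,\dots,a_n\in\T$, and let $q_1,\dots,q_n$ be real numbers with sum $1$. Assume that either
\begin{enumerate}
\item[(a)] $g$ is a Poisson mixture and all $q_k\ge0$, or
\item[(b)] $g=g_r$ for some $r>0$, with no condition on the signs of the $q_k$.
\end{enumerate}
Then, for every convex function $\Phi:\R\to\R$,
\begin{equation}\label{mainineq}
\int_\T\Phi(U)\,dm\ \ge\ \int_\T\Phi(U_n)\,dm .
\end{equation}
If $\Phi$ is strictly convex and the right side is finite, then equality holds only when the $a_k$ are the vertices of a regular $n$-gon and all $q_k=1/n$.
\end{theorem}

Both sides of \eqref{mainineq} take values in $(-\infty,+\infty]$.

Part (a) applies to a ring of charges in space. Regard $\T$ as a circle in $\R^d=\C\times\R^{d-2}$. Put $W(x)=\sum q_k|x-a_k|^{-s}$. Let $W_n$ be the same potential for the regular polygon with equal charges, and let $W_\infty$ be the potential of the uniformly charged ring of total charge $1$.

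\begin{corollary}\label{newton}
Let $0<s\le2$, $q_k\ge0$ and $\sum q_k=1$. Let $\mu$ be a $\sigma$-finite Borel measure on $\R^d$, invariant under the rotations of $\C$, with $\mu(\T)=0$. Then, for every convex $\Phi\ge0$,
\[
\int\Phi(W)\,d\mu\ge\int\Phi(W_n)\,d\mu,\qquad
\int\Phi(W-W_\infty)\,d\mu\ge\int\Phi(W_n-W_\infty)\,d\mu .
\]
\end{corollary}

The case $d=3$, $s=1$ is the Newtonian potential.

Part (b) gives the quadrature theorem. For $1\le p\le\infty$ and $r>1/p$ let
\[
\mathcal W^r_p=\Big\{c+g_r*\varphi:\ c\in\R,\ \int_\T\varphi\,dm=0,\ \|\varphi\|_p\le1\Big\}.
\]
This is the class of real continuous functions on $\T$ with $\|(-\Delta)^{r/2}f\|_p\le1$. Let $p'$ be the conjugate exponent.

\begin{theorem}\label{quad}
For all $n\ge1$, $1\le p\le\infty$ and $r>1/p$,
\[
\inf_{a_k\in\T,\ q_k\in\R}\ \sup_{f\in\mathcal W^r_p}\Big|\int_\T f\,dm-\sum_{k=1}^nq_kf(a_k)\Big|
=n^{-r}\min_{\lambda\in\R}\|g_r-\lambda\|_{p'} .
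\]
The infimum is attained by the rectangle rule $a_k=e^{2\pi ik/n}$, $q_k=1/n$. For $1<p<\infty$ its rotations are the only optimal formulas.
\end{theorem}

For even integers $r$ this is the theorem of Motornyi, Ligun and Zhensykbaev. For odd integers $r$ it concerns the classes of conjugate functions.

These results have three limitations. They concern scalar potentials, so they neither contain the theorem of \cite{Bez} on the modulus of the field nor give its three-dimensional analogue. Theorem \ref{quad} concerns the symmetric fractional derivative and does not cover the one-sided Weyl derivative. Finally, some restriction on the kernel is necessary: Section \ref{other} shows that \eqref{mainineq} fails in the class of kernels of Cohn and Kumar. That section also proves \eqref{mainineq} for equal charges and every convex kernel.

\section{Proof overview}

To prove \eqref{mainineq} it is enough to find, for each $\ell\in(0,1)$, a set of measure $\ell$ on which $U$ has at least as large an integral as $U_n$ has on any set of that measure. The idea of averaging over the fibers of a Blaschke product comes from \cite{Bez}, and it produces such a set for a single kernel $P_\rho$. But the Blaschke product used there depends on $\rho$, so the resulting inequalities cannot be added.

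We show that one set works for all $\rho$ simultaneously. It is the set where the conjugate function of the system of charges is large in modulus. Its measure is given by Boole's lemma \cite{CMR}. The correlation function of this set with the charges has three properties: it lies between $0$ and $1$, the partial sums of its Fourier coefficients have nonnegative real part, and its integral against $|1-z|^{-2}$ is known exactly. An explicit identity splits $P_\rho$ into three terms, one for each property. This step is in the spirit of the linear programming bounds of \cite{CK}. The use of truncated Taylor series in Lemma \ref{partial} is close to a lemma of Lei and Zhang \cite{LZ}, and the special role of the kernel $|1-z|^{-2}$ goes back to \cite{ABE}.

For charges of either sign we use Borsuk's theorem, as is customary for perfect splines. It gives a union of $n$ arcs whose potential attains its maximum at every node. The inequality for positive charges then bounds this maximum from below.

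\section{Comparison on circles}

\textbf{Terminology.} We write $\hat u(j)=\int u\,\bar z^jdm$ and $\hat\nu(j)=\int\bar\zeta^jd\nu(\zeta)$. The formula
\begin{equation}\label{clark}
\frac{1+B(z)}{1-B(z)}=\int_\T\frac{\zeta+z}{\zeta-z}\,d\nu_B(\zeta)
\end{equation}
is a one-to-one correspondence between Blaschke products $B$ of degree $N\geq1$ with $B(0)=0$ and probability measures $\nu_B$ with exactly $N$ atoms. The atoms are the solutions of $B=1$, and $\nu_B$ is called the Clark measure of $B$; see \cite{CMR}. The products $\eta z^n$ with $|\eta|=1$ correspond to regular $n$-gons with equal charges. An equivalent form of \eqref{clark} is
\[
S(z):=\frac{B(z)}{1-B(z)}=\sum_{j\ge1}\hat\nu_B(j)z^j .
\]

Throughout this section fix $\tau\in(0,\pi)$, and put $J=\{e^{i\theta}:|\theta|<\tau\}$ and $\ell=m(J)$. Let
\[
\psi(w)=\sum_{j\ge1}\hat\one_J(j)w^j=\frac1{2\pi i}\log\frac{1-e^{-i\tau}w}{1-e^{i\tau}w}.
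\]
The function $\ell+2\Re\psi$ is the Poisson integral of $\one_J$, and $\psi$ maps $\D$ conformally onto the strip $-\ell<2\Re w<1-\ell$. For $B$ as above define
\[
E_B=\{z\in\T:B(z)\in J\},\qquad R_B(z)=\int_\T\one_{E_B}(z\zeta)\,d\nu_B(\zeta).
\]
Then $0\le R_B\le1$. The set $E_B$ is open and contains the atoms of $\nu_B$, so $R_B=1$ near $z=1$. For $B=\eta z^n$ the function $R_B$ equals $R_n(z):=\one_J(z^n)$.

\begin{lemma}\label{sets}
\textup{(i)} We have $m(E_B)=\ell$ and $\sum_{j\ge1}\hat\one_{E_B}(j)z^j=\psi(B(z))$.

\textup{(ii)} Let $E$ be a union of $N$ open arcs with disjoint closures, and let $m(E)=\ell$. Then $E=E_B$ for some Blaschke product $B$ of degree $N$ with $B(0)=0$.
\end{lemma}

\begin{proof}
(i) The bounded harmonic function $\ell+2\Re\psi(B)$ has boundary values $\one_{E_B}$, and $\psi(B(0))=0$.

(ii) Let the arcs be $\alpha_k<\theta<\beta_k$, and put $F(z)=\sum_{j\ge1}\hat\one_E(j)z^j$. Since $\ell+2\Re F$ is the Poisson integral of $\one_E$, the function $B=\psi^{-1}\circ F$ maps $\D$ into itself, and $B(0)=0$. Moreover,
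\[
\frac{1-e^{-i\tau}B}{1-e^{i\tau}B}=e^{2\pi iF}=\prod_{k=1}^N\frac{1-e^{-i\beta_k}z}{1-e^{-i\alpha_k}z},
\]
so $B$ is rational of degree $N$. On $\T$, away from the endpoints of the arcs, $\ell+2\Re F$ equals $\one_E$. Hence $|B|=1$ on $\T$, and $B\in J$ exactly on $E$.
\end{proof}

\begin{lemma}\label{partial}
For every $k\ge1$ we have $\Re\sum_{j=1}^k\hat R_B(j)\ge0$.
\end{lemma}

\begin{proof}
We first show that $h(w)=(1-w)\psi(w)/w$ has positive real part in $\D$. We have
\[
\frac{\psi(w)}w=\frac1{2\pi i}\int_{e^{-i\tau}}^{e^{i\tau}}\frac{db}{1-bw}
\]
along any path in $\overline\D$. Take the path $b=1-2\sin(\tau/2)e^{-it}$, $|t|\le(\pi-\tau)/2$. On it $db=i(1-b)\,dt$, so
\[
h(w)=\frac1{2\pi}\int\frac{(1-b)(1-w)}{1-bw}\,dt
=\frac1\pi\int\Big(\frac{1+b}{1-b}+\frac{1+w}{1-w}\Big)^{-1}dt .
\]
The last integrand has positive real part, as required.

By Lemma \ref{sets}, the numbers $\hat\one_{E_B}(j)$, $j\ge1$, are the Taylor coefficients of $\psi(B)=h(B)S$. Put $S_k=\sum_{j=1}^k\hat\nu_B(j)z^j$. The functions $h(B)S$ and $h(B)S_k$ have the same coefficients up to order $k$. Also $h(B)\in H^2$, because its only boundary singularities are logarithmic. Therefore
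\[
\sum_{j=1}^k\hat R_B(j)=\sum_{j=1}^k\hat\one_{E_B}(j)\,\overline{\hat\nu_B(j)}=\int_\T h(B)\,|S_k|^2\,dm ,
\]
and the right side has nonnegative real part.
\end{proof}

\begin{lemma}\label{exact}
If $B$ has degree $N$, then
\[
\int_\T\frac{1-R_B(z)}{|1-z|^2}\,dm(z)=N\int_{\T\setminus J}\frac{dm(w)}{|1-w|^2}.
\]
\end{lemma}

\begin{proof}
Differentiate \eqref{clark} and use $zB'/B=|B'|$ on $\T$. For $z\in\T$ other than an atom this gives
\[
\int_\T\frac{d\nu_B(\zeta)}{|z-\zeta|^2}=\frac{|B'(z)|}{|1-B(z)|^2}.
\]
By Fubini's theorem, the left side in the lemma is the integral of this function over $\T\setminus E_B$. Now substitute $w=B(z)$, which covers $\T\setminus J$ exactly $N$ times.
\end{proof}

The following inequality is the core of the paper. The set $E_B$ in it does not depend on $\rho$.

\begin{theorem}\label{key}
Let $B$ be a Blaschke product with $B(0)=0$ and degree $N\le n$. Then, for every $\rho\in(0,1)$,
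\[
\int_{E_B}P_\rho*\nu_B\,dm\ \ge\ \int_JP_{\rho^n}\,dm .
\]
Equality holds if and only if $B=\eta z^n$ with $|\eta|=1$.
\end{theorem}

\begin{proof}
The left side equals $\int P_\rho R_B\,dm$ and the right side equals $\int P_\rho R_n\,dm$. Put $D=R_B-R_n$. This function is bounded, has mean zero and vanishes near $z=1$. We must show that $\int P_\rho D\,dm\ge0$.

For $z\in\T$ set
\[
x=|1-z|^2,\qquad \delta=\frac{(1-\rho)^2}\rho,\qquad A=2\Re z^n-2\cos\tau .
\]
Introduce also the positive constants $A_1=2-2\cos\tau$ and $A_\rho=\rho^n+\rho^{-n}-2\cos\tau$. Since $|1-\rho z|^2=\rho(x+\delta)$, the kernel $P_\rho$ is a positive multiple of $A_\rho/(x+\delta)$. We have the identity
\begin{equation}\label{split}
\frac{A_\rho}{x+\delta}=\frac{A_1}x+H-\frac{\delta A}{x(x+\delta)},
\qquad\text{where}\quad H=\frac{A_\rho-A}{x+\delta}-\frac{A_1-A}x .
\end{equation}
We check that each of the three terms has a nonnegative integral against $D$.

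\emph{First term.} Lemma \ref{exact}, applied to $B$ and to $z^n$, gives
\[
\int_\T\frac Dx\,dm=(n-N)\int_{\T\setminus J}\frac{dm(w)}{|1-w|^2}\ge0 .
\]

\emph{Second term.} Since $A_1-A=|1-z^n|^2$ and $A_\rho-A=\rho^{-n}|1-\rho^nz^n|^2$, we have
\[
H=\rho^{1-n}\Big|\sum_{j=0}^{n-1}\rho^jz^j\Big|^2-\Big|\sum_{j=0}^{n-1}z^j\Big|^2=\sum_{|j|<n}\kappa_{n-|j|}\,z^j,
\]
where $\kappa_k=\sinh(ky)/\sinh y-k$ and $y=\log(1/\rho)$. The sequence $(\kappa_k)_{k\ge0}$ is convex and $\kappa_0=\kappa_1=0$, so it is nondecreasing. Also $\hat R_n(j)=0$ for $0<|j|<n$. Summation by parts and Lemma \ref{partial} give
\[
\int_\T HD\,dm=2\sum_{j=1}^{n-1}\kappa_{n-j}\Re\hat R_B(j)
=2\sum_{k=1}^{n-1}(\kappa_{n-k}-\kappa_{n-k-1})\,\Re\sum_{j=1}^k\hat R_B(j)\ge0 .
\]

\emph{Third term.} Where $A>0$ we have $R_n=1$, so $D\le0$. Where $A<0$ we have $R_n=0$, so $D\ge0$. Hence
\[
-\int_\T\frac{\delta AD}{x(x+\delta)}\,dm=\int_\T\frac{\delta|A||D|}{x(x+\delta)}\,dm\ge0 .
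\]
This proves the inequality.

If equality holds, the third term shows that $R_B=R_n$ almost everywhere. The function $R_B$ is a convex combination of the indicators $\one_{E_B}(\zeta z)$, where $\zeta$ runs over the atoms. So each of these indicators equals $R_n$ almost everywhere. Lemma \ref{sets}(i) gives $\psi(B(\zeta z))=\psi(z^n)$, that is, $B(z)=(\bar\zeta z)^n$. Conversely, $R_B=R_n$ when $B=\eta z^n$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\textbf{Reduction.} We may assume that $c_0=0$. We may also assume that the points $a_k$ are distinct, by merging equal points and adding new ones with zero charge. We have $U_n(z)=V(z^n)$, where
\[
V=\int_0^1(P_{\rho^n}-1)\,d\sigma(\rho).
\]
The function $V$ is even in $\theta$, and it is continuous and strictly decreasing on $(0,\pi]$. Both $U$ and $V$ have mean zero. Integrating Theorem \ref{key} against $\sigma$, we get
\begin{equation}\label{keyg}
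\int_{E_B}g*\nu_B\,dm\ge\int_JV\,dm\qquad\text{whenever }\deg B\le n,
\end{equation}
with equality only for $B=\eta z^n$.

Every convex function is the sum of an affine function and a superposition of the functions $(t-c)_+$ and $(c-t)_+$, taken with respect to the positive measure $\Phi''(dc)$. Since $U$ and $V$ have the same mean, \eqref{mainineq} will follow from
\begin{equation}\label{hinge}
\int_\T(U-c)_+\,dm\ge\int_\T(V-c)_+\,dm,\qquad c\in\R .
\end{equation}
This is trivial unless $\min V<c<\sup V$. For such $c$ the set $J=\{V>c\}$ is an arc of the kind considered above, and it is enough to find a set $E$ with
\begin{equation}\label{goal}
m(E)=m(J),\qquad\int_EU\,dm\ge\int_JV\,dm .
\end{equation}
Indeed, then $\int(U-c)_+\ge\int_E(U-c)\ge\int_J(V-c)=\int(V-c)_+$.

Suppose that $\Phi$ is strictly convex and that equality holds in \eqref{mainineq} with finite integrals. The measure $\Phi''$ gives positive mass to every open interval. So equality holds in \eqref{hinge}, and hence in \eqref{goal}, for some $c\in(\min V,\sup V)$.

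\medskip
\textbf{Case (a).} The measure $\sum q_k\delta_{a_k}$ equals $\nu_B$ for some $B$ of degree at most $n$. By \eqref{keyg}, the set $E=E_B$ satisfies \eqref{goal}. Equality forces $B=\eta z^n$, which means equal charges at the vertices of a regular $n$-gon.

\medskip
\textbf{Case (b).} Now $g=g_r$. An \emph{extremum point} of a function is a point of local maximum or local minimum, not necessarily strict.

\begin{lemma}\label{count}
Let $r>0$, and let $E$ be a union of at most $n$ arcs with $0<m(E)<1$. Then the continuous function $f=g_r*\one_E$ has at most $2n$ extremum points on $\T$.
\end{lemma}

\begin{proof}
Let first $0<r\le2$. Then $g_r$ is strictly convex on $(0,2\pi)$. For $r=1$ and $r=2$ this follows from $g_1=-2\log(2\sin\frac\theta2)$ and $g_2''=1$. For other $r$, Hurwitz's formula
\[
g_r(2\pi t)=\frac{(2\pi)^r}{2\Gamma(r)\cos(\pi r/2)}\big(\zeta(1-r,t)+\zeta(1-r,1-t)\big),\qquad0<t<1,
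\]
applies. Here $\partial_t^2\zeta(1-r,t)=(1-r)(2-r)\sum_{k\ge0}(k+t)^{r-3}$ has the same sign as $\cos(\pi r/2)$, which gives the strict convexity.

It follows that $f$ is strictly convex on each arc of $\T\setminus E$. Since $f=-g_r*\one_{\T\setminus E}$, it is strictly concave on each arc of $E$. Thus every point of local maximum lies in the closure of an arc of $E$, and each such closure contains at most one. So there are at most $n$ points of local maximum. In the same way there are at most $n$ points of local minimum.

If $r>2$, then $f\in C^2$ and $f''=-g_{r-2}*\one_E$. A periodic $C^1$ function $u$ has no more extremum points than $u'$ has. Indeed, they are zeros of $u'$, and any two zeros of $u'$ are separated, on both sides, by extremum points of $u'$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{borsuk}
Let $a_1,\dots,a_n\in\T$ be distinct and let $0<\ell<1$. There is a union $E$ of at most $n$ arcs, with $m(E)=\ell$, such that $g_r*\one_E$ attains its maximum over $\T$ at every $a_k$.
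\end{lemma}

\begin{proof}
Let $\Sigma\cong S^{2n-1}$ be the unit sphere in the space of real trigonometric polynomials of degree at most $n$ with mean zero. For $Q\in\Sigma$ and $0<t<1$ there is a unique $c$ with $m\{Q>c\}=t$. The set $E(Q,t)=\{Q>c\}$ is a union of at most $n$ arcs. Its indicator depends continuously on $(Q,t)$ in $L^1$, so $f_{Q,t}=g_r*\one_{E(Q,t)}$ depends continuously on $(Q,t)$ in $C(\T)$.

For small $\varepsilon>0$ let $x_1,\dots,x_{2n}$ be the points $a_k$ and $a_ke^{i\varepsilon}$. They divide $\T$ into $n$ short arcs and $n$ long arcs. Choose $x_0$ inside a long arc, and define
\[
\Lambda_t(Q)=\big(f_{Q,t}(x_j)-f_{Q,t}(x_1)\big)_{0\le j\le2n,\ j\ne1}\in\R^{2n}.
\]
A continuous function that takes the same value at $2n+1$ points of $\T$ has at least $2n+1$ extremum points. So $\Lambda_t$ does not vanish, by Lemma \ref{count}. For $t=1/2$ the set $E(-Q,t)$ is the complement of $E(Q,t)$ up to a finite set, and therefore $\Lambda_{1/2}$ is odd. By Borsuk's theorem, an odd map of a sphere to itself has odd degree. By homotopy, the map $\Lambda_\ell/|\Lambda_\ell|:\Sigma\to S^{2n-1}$ has nonzero degree, so it is onto. Hence there is $Q_\varepsilon\in\Sigma$ such that $f=f_{Q_\varepsilon,\ell}$ satisfies
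\[
f(x_1)=\dots=f(x_{2n})=:v>f(x_0).
\]
Each of the $2n$ open arcs contains an extremum point of $f$, so no $x_j$ with $j\geq1$ is an extremum point. Also $f-v$ has no zeros besides $x_1,\dots,x_{2n}$. Thus $f-v$ changes sign at each of these points, and it is negative on all long arcs. The maximum of $f$ is therefore attained on a short arc, which gives
\[
\max f-f(a_k)\le\sup_{0\le u\le\varepsilon}\|g_r(\cdot+u)-g_r\|_1,\qquad k=1,\dots,n .
\]
Let $Q$ be a limit point of $Q_\varepsilon$ as $\varepsilon\to0$, and take $E=E(Q,\ell)$.
\end{proof}

Apply Lemma \ref{borsuk} with $\ell=m(J)$ and put $f=g_r*\one_E$. By Lemma \ref{sets}(ii), the set $E$ coincides, up to finitely many points, with $E_B$ for some $B$ of degree at most $n$. Using $\sum q_k=1$, the evenness of $g_r$ and \eqref{keyg}, we obtain
\[
\int_EU\,dm=\sum_{k=1}^nq_kf(a_k)=\max_\T f\ \ge\int_\T f\,d\nu_B=\int_{E_B}g_r*\nu_B\,dm\ \ge\int_JV\,dm .
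\]
This is \eqref{goal}.

In the case of equality, $B=\eta z^n$, so $f$ has period $2\pi/n$. By Lemma \ref{count} its points of global maximum then form a single regular $n$-gon, and these points are the $a_k$. Consequently the average of the $n$ rotations of $U$ by multiples of $2\pi/n$ is a rotation of $U_n$. Equality in \eqref{mainineq} and the strict convexity of $\Phi$ force all these rotations of $U$ to coincide. Since $\hat g_r(j)\ne0$ for $j\ne0$, all the charges are equal. Theorem \ref{main} is proved.\qed

\section{Proofs of Corollary \ref{newton} and Theorem \ref{quad}}

\begin{proof}[Proof of Corollary \ref{newton}]
By the invariance of $\mu$, it is enough to prove both inequalities on each circle $\{x=(\varrho z,x'):z\in\T\}$ different from $\T$. The case $\varrho=0$ is trivial. Otherwise,
\[
|x-a_k|^2=\alpha-2\varrho\Re(z\overline{a_k}),\qquad\alpha=1+\varrho^2+|x'|^2>2\varrho>0 .
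\]
For each $t\ge0$ the function $(\alpha+t-2\varrho\Re z)^{-1}$ is a positive multiple of a Poisson kernel. Together with the formula
\[
u^{-s/2}=\frac{\sin(\pi s/2)}\pi\int_0^\infty\frac{t^{-s/2}}{u+t}\,dt,\qquad0<s<2,
\]
this shows that $(\alpha-2\varrho\Re z)^{-s/2}$ is a Poisson mixture for $0<s\le2$. The function $W_\infty$ is constant on the circle, so Theorem \ref{main}(a) gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quad}]
The class contains all constants, so the error is infinite unless $\sum q_k=1$. In that case the error on $f=c+g_r*\varphi$ equals $|\int\varphi\,U\,dm|$, where $U$ is formed with $g=g_r$. Since $r>1/p$, we have $g_r\in L^{p'}$. By duality, the worst error is $\min_\lambda\|U-\lambda\|_{p'}$.

Theorem \ref{main}(b) with $\Phi(t)=|t-\lambda|^{p'}$ gives $\|U-\lambda\|_{p'}\ge\|U_n-\lambda\|_{p'}$ for every $\lambda$. The case $p'=\infty$ follows by letting the exponent tend to infinity. Finally, $U_n(z)=n^{-r}g_r(z^n)$, which gives the stated value. For $1<p<\infty$ the function $\Phi$ is strictly convex, and uniqueness follows from the equality case of Theorem \ref{main}, applied with the value of $\lambda$ that is optimal for $U$.
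\end{proof}

\section{Other kernels}\label{other}

For equal charges a different choice of the set $E$ handles all convex kernels, including the Riesz kernels $|1-z|^{-s}$ with any $s>0$.

\begin{proposition}
Let $g$ be $2\pi$-periodic and convex on $(0,2\pi)$, and let all $q_k=1/n$. If $g$ is integrable, then \eqref{mainineq} holds for every convex $\Phi$. Without this assumption it holds for every nonnegative nonincreasing convex $\Phi$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, since $g$ is an increasing limit of bounded convex functions. So let $g$ be integrable with mean zero, and fix $c\in\R$. The function $U_n$ is convex on $(0,2\pi/n)$. Hence, up to a null set, $E^*=\{U_n>c\}$ is the union of the arcs $2\pi k/n+I$, where $I=(-u,v)$, $u,v\ge0$ and $L=u+v\le2\pi/n$. As in Section 4, we may assume that $0<L<2\pi/n$. We need a set $E$ with $m(E)=m(E^*)$ and $\int_EU\ge\int_{E^*}U_n$.

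Write $a_k=e^{i\theta_k}$, where $\theta_k$ is nondecreasing and $\theta_{k+n}=\theta_k+2\pi$. Let $(y_k)$ minimize $\sum_{k=1}^n(y_k-\theta_k)^2$ subject to $y_{k+n}=y_k+2\pi$ and $y_{k+1}-y_k\ge L$. Put $E=\bigcup_k(y_k+I)$, so that $m(E)=m(E^*)$. The optimality conditions are
\[
y_k-\theta_k=\lambda_{k-1}-\lambda_k,\qquad\lambda_k\ge0,\qquad\lambda_k=0\ \text{ if }\ y_{k+1}-y_k>L .
\]
Consider a maximal run $y_i,\dots,y_j$ with consecutive differences equal to $L$. On it $\sum_{k=i}^l(y_k-\theta_k)=-\lambda_l\le0$, with equality for $l=j$. So $(y_i,\dots,y_j)$ majorizes $(\theta_i,\dots,\theta_j)$.

The function $f(t)=\int_Eg(\theta-t)\,d\theta=-\int_{\T\setminus E}g(\theta-t)\,d\theta$ is concave on each arc of $\overline E$, in particular on $[y_i,y_j]$. Karamata's inequality on each run, followed by Jensen's inequality for each $j=1,\dots,n-1$, gives
\[
\sum_{k=1}^nf(\theta_k)\ge\sum_{k=1}^nf(y_k)=\int_I\sum_{j=0}^{n-1}\sum_{k=1}^ng(t+y_{k+j}-y_k)\,dt
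\ge n\int_I\sum_{j=0}^{n-1}g\Big(t+\frac{2\pi j}n\Big)dt .
\]
Jensen's inequality applies because $t+y_{k+j}-y_k\in(0,2\pi)$ for these $j$. After division by $2\pi n$ this is the required inequality.
\end{proof}

The choice $\Phi(t)=(c-t)_+$ with $c=\inf U$ recovers the theorem of \cite{HKS} for such kernels.

By \cite{CK}, the regular polygon minimizes the pair energy whenever $g$ is an absolutely monotone function of $\cos\theta\in[-1,1]$. Inequality \eqref{mainineq} does not extend to this class, even for equal charges. Take $n=5$, put the charges at the angles $0^\circ,0^\circ,110^\circ,180^\circ,250^\circ$, and let
\[
g(\theta)=1+\cos\theta+\Big(\frac{\cos(\theta/2)}{\cos17.75^\circ}\Big)^{2M}.
\]
This is a polynomial in $1+\cos\theta$ with nonnegative coefficients. Its first two terms contribute $1+C\cos\theta$ to $U$, where $C=(1-2\cos70^\circ)/5>0$. Every $\theta\in[75^\circ,285^\circ]$ lies within $35^\circ$ of a charge, so $U\to\infty$ uniformly on this arc as $M\to\infty$. Thus $\min U\ge1+C\cos75^\circ$ for large $M$, while $U_5(36^\circ)\to1$. Hence \eqref{mainineq} fails for large $M$ with $\Phi(t)=(1+C\cos75^\circ-t)_+$.

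\end{document}
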